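\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\co}{\mathrm{co}}
\newcommand{\mr}{\langle m^r\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Descent Sets, Cycle Types and Thrall's Problem}\\[.2in]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Counting permutations by descent set and cycle type is equivalent to
Thrall's problem (1942) of decomposing the higher Lie characters
$L_\rho$ into irreducibles. We show that the question of which
irreducibles occur is governed by parity. If $\rho$ has no repeated odd
part and all its parts are at least 100, then we determine the
constituents of $L_\rho$ completely, by explicit linear inequalities.
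This extends Klyachko's theorem for one part. If $\rho$ consists of $r$
copies of a fixed odd $m\geq 3$, then it is NP-hard to decide whether a
given $s_\lambda$ occurs. For odd $m>100$ the transition takes place at
$\lambda_1=r$: one inequality decides all wider shapes, while slightly
narrower ones are already NP-hard. The same construction shows that it
is NP-complete to decide whether a given set is the descent set of a
permutation all of whose cycles have length three.
\end{abstract}

\section{Introduction.}
Stanley \cite{alt} found explicit formulas for the number of
alternating permutations of any cycle type. We ask what can be said
when the alternating descent set is replaced by an arbitrary one. Our
notation for symmetric functions is that of \cite[Ch.~7]{ec2}. For a
partition $\rho=\langle 1^{r_1}2^{r_2}\cdots\rangle$ of $n$, set
$$ L_m=\frac 1m\sum_{d\mid m}\mu(d)p_d^{m/d},\qquad
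   L_\rho=\prod_m h_{r_m}[L_m], $$
where brackets denote plethysm. The $L_\rho$ are called \emph{higher
Lie characters}. By a theorem of Gessel and Reutenauer \cite{g-r},
knowing how many permutations of cycle type $\rho$ have each descent
set is equivalent to knowing all the numbers
$\langle L_\rho,s_\lambda\rangle$.

The problem of determining these numbers goes back to Thrall
\cite{thrall}; see \cite[Exer.~7.89]{ec2} and \cite{a-s}. The
Littlewood-Richardson rule reduces it to the case $\rho=\mr$. The
answer is classical for $m\leq 2$. For $r=1$, Klyachko \cite{kly} found
which Schur functions occur, and Kra\'skiewicz and Weyman \cite{k-w}
found their multiplicities. The case $r=2$ can then be reached with the
domino tableaux of Carr\'e and Leclerc \cite{c-l}. For general $\rho$
there is a signed formula of Schocker \cite{schocker}, together with
results on hook constituents \cite{a-h-r} and on asymptotic behavior
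\cite{a-r-t}. These do not tell us when
$\langle L_\rho,s_\lambda\rangle>0$.

We prove the following. (a) For every odd $m\geq 3$ it is NP-hard to
decide whether $\langle L_{\mr},s_\lambda\rangle>0$, and it is
NP-complete to decide whether a set is the descent set of a permutation
of cycle type $\mr$ (Theorem~\ref{thm:hard}). (b) If all parts of
$\rho$ are at least 100 and no odd part is repeated, then the
constituents of $L_\rho$ are given by explicit inequalities
(Theorem~\ref{thm:even}). For $\rho=\mr$ with $m$ even, these are
\begin{equation}\label{eq:rect}
 \lambda_1-\lambda_2\leq n-2r,\qquad \lambda'_1-\lambda'_2\leq n-2r.
\end{equation}
(c) If $m>100$ is odd and $\lambda_1>r$, then the first inequality of
(\ref{eq:rect}) is by itself necessary and sufficient
(Theorem~\ref{thm:wide}). The hardness in (a) already holds for
$r-r^\ep\leq\lambda_1\leq r$. (d) For even $m\geq 100$ we find all
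descent sets of permutations of cycle type $\mr$
(Theorem~\ref{thm:des}).

Thus, unless $\mathrm{P}=\mathrm{NP}$, Thrall's problem has no solution
whose positivity can be tested efficiently, as it can for the rules of
Littlewood-Richardson and Kra\'skiewicz-Weyman. We do not give a
combinatorial rule for the multiplicities in general, and (a) does not
exclude one. Corollary~\ref{cor:kron} shows that such a rule would also
have to count certain sums of Kronecker coefficients.

\section{The work of Gessel, Reutenauer and Klyachko.}
In this section we collect the known results that we need and derive a
lower bound for $L_m$. Write $\co(w)$ for the composition of $n$ whose
proper partial sums are the descents of $w\in\sn$, and $B_\alpha$ for
the border strip with row lengths $\alpha$.

\begin{theorem}[Gessel-Reutenauer \cite{g-r}]\label{thm:gr}
The number of $w\in\sn$ with cycle type $\rho$ and $\co(w)=\alpha$ is
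$\langle L_\rho,s_{B_\alpha}\rangle$.
\end{theorem}

Recall that complementing the descent set replaces $s_{B_\alpha}$ by
$\omega s_{B_\alpha}$, and that
\begin{equation}\label{eq:ribbon}
 s_{B_\alpha}=\sum_\beta(-1)^{\ell(\alpha)-\ell(\beta)}h_\beta,
\end{equation}
where $\beta$ ranges over the coarsenings of $\alpha$.

Call a homogeneous symmetric function \emph{positive} if it is a
nonnegative integer combination of Schur functions. Write $f\leq g$ if
$g-f$ is positive, and $\lambda\in f$ if
$\langle f,s_\lambda\rangle>0$. Products and plethysms of positive
functions are positive. We use the following identities
\cite[{\S}I.8]{mac}:
\begin{gather}
 h_r[f+g]=\sum_a h_a[f]h_{r-a}[g],\qquad
 e_r[f+g]=\sum_a e_a[f]e_{r-a}[g], \label{eq:sum}\\
 h_r[fg]=\sum_{\theta\vdash r}s_\theta[f]s_\theta[g],\qquad
 e_r[fg]=\sum_{\theta\vdash r}s_\theta[f]s_{\theta'}[g].
 \label{eq:prod}
\end{gather}
For positive $f,g$ they show that $h_r[f]$ and $e_r[f]$ increase with
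$f$, that $h_r[fg]\geq h_r[f]h_r[g]$, and that
$e_r[fg]\geq e_r[f]h_r[g]$. Parity enters through the formula
\begin{equation}\label{eq:omega}
 \omega(h_r[f])=\begin{cases} h_r[\omega f], & \deg f\ \text{even}\\
   e_r[\omega f], & \deg f\ \text{odd}.\end{cases}
\end{equation}
For odd $m$ we have $\omega L_m=L_m$, so
$\omega L_{\mr}=e_r[L_m]$.

\begin{theorem}[Klyachko \cite{kly}]\label{thm:kly}
Let $\nu\vdash m\geq 7$. Then $\nu\in L_m$ if and only if $\nu$ is
neither a single row nor a single column.
\end{theorem}

We need a quantitative version. The method is that of Swanson
\cite{swanson}. Call $(m)$, $(m-1,1)$ and their conjugates
\emph{exceptional}, and let $f^\nu$ be the number of standard tableaux
of shape $\nu$.

\begin{lemma}\label{lem:mult}
Let $m\geq 100$. Then $(m-1,1)$ and its conjugate have multiplicity one
in $L_m$. If $\nu\vdash m$ is not exceptional, then
$\langle L_m,s_\nu\rangle\geq f^\nu/(2m)>2$.
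\end{lemma}

\begin{proof}
Since $\partial L_m/\partial p_1=p_1^{m-1}$, the multiplicities of
$(m)$ and $(m-1,1)$ sum to one, as do those of their conjugates. The
first assertion thus follows from Theorem~\ref{thm:kly}.

For nonexceptional $\nu$ we have $f=f^\nu\geq m(m-3)/2\geq 0.48m^2$ by
\cite{rasala}. Fomin and Lulov \cite{f-l} proved that if $m=dk$, then
$$ |\chi^\nu(\langle d^k\rangle)|\leq k!\,d^k\,(f/m!)^{1/d}. $$
Since $k!\leq e\sqrt k\,(k/e)^k$ and $m!\geq 25(m/e)^m$, the right-hand
side is at most $e\sqrt{m/d}\,(f/25)^{1/d}$. Now $m$ has at most
$2\sqrt m$ divisors. Treating $d=2$ separately gives
\begin{align*}
 \left|\frac{m\langle L_m,s_\nu\rangle}{f}-1\right|
 &\leq e\sqrt{\frac{m}{50f}}+\frac{2em}{\sqrt3\,(25f^2)^{1/3}}\\
 &\leq 0.56\,m^{-1/2}+1.76\,m^{-1/3}<\frac12. \qedhere
\end{align*}
\end{proof}

For $m\geq 100$ put $u=u_m=\lceil\sqrt{2m}\,\rceil$ and
$t=t_m=\lceil\log_2(2m)\rceil$. Then
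\begin{equation}\label{eq:ut}
 2u+1\leq m/3,\qquad 4t+1\leq m/3.
\end{equation}
Also put $Q_j=Q_{m,j}=\sum_{\kappa\vdash j}f^\kappa s_{(m-j,\kappa)}$
for $j=1,2,3$.

\begin{corollary}\label{cor:sub}
Let $m\geq 100$, and let $W$ be one of
$$ Q_1+Q_2+Q_3,\qquad s_{(u,1)}^2\,p_1^{m-2u-2},\qquad
   s_{(2,2)}^t\,p_1^{m-4t}. $$
Then $W\leq L_m$ and $W\leq\omega L_m$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:mult} holds equally for $\omega L_m$, and it disposes of
the first case. We have $u\,s_{(u,1)}\leq p_1^{u+1}$ and
$2s_{(2,2)}\leq p_1^4$, so in the other cases $2mW\leq p_1^m$. Hence
$\langle W,s_\nu\rangle$ is an integer not exceeding $f^\nu/(2m)$. It
vanishes when $\nu$ is exceptional, and otherwise the lemma applies.
\end{proof}

\section{Repeated odd cycle lengths.}
Throughout this section $m\geq 3$ is odd. In $N$ variables we have
$L_m=\sum_z x^{c(z)}$, where $z$ ranges over the Lyndon words of length
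$m$ in the letters $1,\dots,N$, and $c(z)$ is the content of $z$
\cite[Exer.~7.89]{ec2}. Hence $\omega L_{\mr}=e_r[L_m]$ enumerates
$r$-element \emph{sets} of Lyndon words. We examine the sets that
maximize a linear function. This way of isolating extreme
multiplicities is found in work of Manivel \cite{manivel}. It underlies
the hardness results of Ikenmeyer, Mulmuley and Walter \cite{i-m-w} for
Kronecker coefficients, and of Fischer and Ikenmeyer \cite{f-i} for
$h_r[h_m]$.

Give the letters integer \emph{weights} $w_1\geq\cdots\geq w_N$. The
weight of $x^\gamma$, or of a word of content $\gamma$, is
$w\cdot\gamma=\sum w_i\gamma_i$. Group the variables into blocks
$X_1,\dots,X_k$ according to their weights. Let $\mathcal P$ be the set
of Lyndon words of length $m$ with positive weight, and let
$\pi=\sum_{z\in\mathcal P}c(z)$. Since $L_m$ is symmetric, $\pi$ is
constant on each block. Let $Z$ be the sum of the terms of
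$L_m(x_1,\dots,x_N)$ of weight zero.

\begin{lemma}\label{lem:face}
Let $\kappa\in\mathbb N^N$ satisfy $|\kappa|=ms$ and
$w\cdot\kappa=0$. Put $r=\#\mathcal P+s$ and $\gamma=\pi+\kappa$.

\emph{(a)} Every term of $e_r[L_m](x_1,\dots,x_N)$ has weight at most
$w\cdot\gamma$. The terms of this weight sum to $x^\pi e_s[Z]$.

\emph{(b)} If $\gamma$ is a partition, then
$\langle L_{\mr},s_{\gamma'}\rangle$ is the coefficient of
$s_{\kappa^1}(X_1)\cdots s_{\kappa^k}(X_k)$ in $e_s[Z]$, where
$\kappa^i$ is the restriction of $\kappa$ to the $i$th block.
\end{lemma}

\begin{proof}
(a) A set of Lyndon words has total weight at most
$w\cdot\pi=w\cdot\gamma$. Equality holds exactly when it consists of
$\mathcal P$ together with words of weight zero.

(b) The number $\langle e_r[L_m],s_\gamma\rangle$ is the coefficient of
$x^\gamma$ in
$$ e_r[L_m]\prod_{i<j}(1-x_j/x_i). $$
If $i<j$ lie in different blocks, then $x_j/x_i$ has negative weight,
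so by (a) this factor can be omitted. What remains is the coefficient
of $x^\kappa$ in $e_s[Z]\prod(1-x_j/x_i)$, the product being over
$i<j$ in the same block. This is the stated coefficient.
\end{proof}

For instance, let $m=3$ and $w=(1,0,-1)$. Then
$\mathcal P=\{112,113,122\}$, $\pi=(5,3,1)$ and $Z=2x_1x_2x_3$. Taking
$\kappa=(1,1,1)$, we find that the conjugate of $(6,4,2)$ occurs twice
in $L_{\langle 3^4\rangle}$.

In the next theorem a partition is given by its diagram, and a subset
of $\{1,\dots,n-1\}$ by its characteristic vector.

\begin{theorem}\label{thm:hard}
Fix an odd $m\geq 3$ and a real number $\ep>0$.

\emph{(a)} It is NP-hard to decide whether
$\langle L_{\mr},s_\lambda\rangle>0$, and \#P-hard to compute this
number. This remains true if we require
$r-r^\ep\leq\lambda_1\leq r$.

\emph{(b)} It is NP-complete to decide whether some permutation of
cycle type $\mr$ has a given descent set, and \#P-complete to count
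such permutations.
\end{theorem}

\begin{proof}
We reduce from three-dimensional matching. Thus we are given disjoint
sets $V_1,V_2,V_3$ of the same size and a nonempty set
$\mathcal T\subseteq V_1\times V_2\times V_3$. Let $C$ be the number of
subsets of $\mathcal T$ covering each element exactly once. Deciding
whether $C>0$ is NP-complete \cite{g-j}. Computing $C$ is \#P-hard by
\cite{valiant}, since taking $V_3$ to be a copy of $V_2$, with each
triple using an element and its copy, gives the number of perfect
matchings of a bipartite graph. We may assume that each element $v$
lies in $\deg v\geq 1$ triples.

\emph{The core letters.} Assign to the elements $v$ and the triples $T$
distinct numbers $g(v),g(T)$ from the beginning of the list
$100,100^2,\dots$. For $v\in V_i$ introduce letters $v$ and $v^*$ with
\emph{values} $g(v)$ and $g(v)+\delta_i$, where
$(\delta_1,\delta_2,\delta_3)=(1,2,-3)$. For $T=(a,b,c)\in\mathcal T$
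introduce six letters with the following values:
$$ \begin{array}{ll}
 T_1:\ g(T) & \qquad T_2:\ -g(T)-g(a)\\
 T_3:\ g(T)-1 & \qquad T_4:\ -g(T)-g(b)+1\\
 T_5:\ g(T)-3 & \qquad T_6:\ -g(T)-g(c)+3.
 \end{array} $$
These \emph{core} letters have distinct values. We claim that the only
multisets of three core letters with total value zero are
\begin{equation}\label{eq:six}
 T_1T_2a,\quad T_2T_3a^*,\quad T_3T_4b,\quad T_4T_5b^*,\quad
 T_5T_6c,\quad T_6T_1c^*.
\end{equation}
Indeed, in a sum of three values each power of 100, including $100^0$,
has coefficient at most 9 in absolute value. So if the sum vanishes,
then so do all the coefficients. Some letter $T_i$ must occur, since
the values of $v$ and $v^*$ are positive. The coefficient of $g(T)$
then shows that we have one $T_i$ with $i$ odd and one with $i$ even,
and the third letter must be of the form $v$ or $v^*$. Six of the nine
pairs give (\ref{eq:six}). The other three, $T_1T_4$, $T_2T_5$ and
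$T_3T_6$, would need a letter of value $g(b)-1$, $g(a)+3$ or $g(c)-2$,
and there is none.

Let $\kappa$ assign multiplicity $\deg v-1$ to $v^*$ and multiplicity
one to all other core letters. The total multiplicity is $3s$, where
$s=3\,\#\mathcal T$. The total value is zero, since
$\delta_1+\delta_2+\delta_3=0$. A collection of triples (\ref{eq:six})
using each $T_i$ once must contain, for each $T$, either the three
triples with $a,b,c$ or the three with $a^*,b^*,c^*$. It has content
$\kappa$ exactly when the $T$'s of the first kind cover each element
once. Hence there are $C$ collections of content $\kappa$.

\emph{The weights.} Let $M$ be one more than the largest absolute value
of the value of a core letter, and let $j\geq 0$. We add a top letter,
a filler, and a set $Y$ of $j$ bottom letters. The weights, in
decreasing order, and the multiplicities are as follows.
$$ \begin{array}{l|l|l}
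 \text{letter} & \text{weight} & \kappa\\ \hline
 \text{top} & m^2M & (m-1)j\\
 \text{core} & \text{value}+(m-3)M & \text{as above}\\
 \text{filler} & -3M & (m-3)s\\
 \text{bottom} & -(m-1)m^2M & 1
 \end{array} $$
Then $|\kappa|=m(s+j)$ and $w\cdot\kappa=0$.

Consider a word of length $m$. If it has a bottom letter, then its
weight is at most zero, with equality only when all its other letters
are the top letter. If it has the top letter and no bottom letter, then
its weight is positive. Otherwise, if it has $i$ fillers, then its
weight is $mM(m-3-i)$ plus the total value of its core letters. This
total is less than $mM$ in absolute value. So the weight is zero
exactly when $i=m-3$ and the core letters form one of the triples
(\ref{eq:six}). Each such content belongs to $(m-1)(m-2)$ Lyndon words.
Therefore the coefficient of $x^\kappa$ in $e_{s+j}[Z]$ is
$$ C'=\big((m-1)(m-2)\big)^s\,C. $$
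Put $\gamma=\pi+\kappa$ and $r=\#\mathcal P+s+j$. By
Lemma~\ref{lem:face}(a), $C'$ is the coefficient of $x^\gamma$ in
$e_r[L_m]$.

Let $N_0$ be the number of letters outside $Y$. The set $\mathcal P$
does not depend on $j$, and we find it in polynomial time by examining
$N_0^m$ words. It includes the $N_0-1$ words made of $m-1$ top letters
and one core letter or filler. Hence all $N_0+j$ entries of $\gamma$
are positive, and
\begin{equation}\label{eq:width}
 0\leq r-(N_0+j)\leq N_0^m+s.
\end{equation}

(a) Take $j=(N_0^m+s)^{\lceil 1/\ep\rceil}$. Suppose that
$\gamma_i<\gamma_{i+1}$ for some $i$. These two letters are not both in
$Y$, so interchanging them raises the weight of $x^\gamma$. By
Lemma~\ref{lem:face}(a) and symmetry we get $C=0$. In this case we
output the instance $r=1$, $\lambda=\langle 1^m\rangle$, whose
multiplicity is zero.

Otherwise $\gamma$ is a partition, and we output $r$ and
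$\lambda=\gamma'$. Since $\lambda_1=N_0+j$, equation (\ref{eq:width})
gives $r-r^\ep\leq\lambda_1\leq r$. The only block with more than one
letter is $Y$. Its variables enter $Z$ only through
$x_1^{m-1}p_1(Y)$, so by (\ref{eq:sum}) they enter $e_{s+j}[Z]$ only
through the Schur functions $e_i(Y)$. Lemma~\ref{lem:face}(b) now gives
$\langle L_{\mr},s_\lambda\rangle=C'$.

(b) Take $j=0$, so that the weights are strictly decreasing. Let
$S\subseteq\{1,\dots,mr-1\}$ be the complement of the set of partial
sums of $\gamma$. By Theorem~\ref{thm:gr}, the number of permutations
with cycle type $\mr$ and descent set $S$ is
$\langle e_r[L_m],s_{B_\gamma}\rangle$. Expand this by
(\ref{eq:ribbon}), and recall that $\langle f,h_\beta\rangle$ is the
coefficient of $x^\beta$ in $f$. If $\beta$ is a proper coarsening of
$\gamma$, then each partial sum of $\beta$ is at least the
corresponding one of $\gamma$, and one is larger. Thus
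$w\cdot\beta>w\cdot\gamma$, and the term vanishes. Only $C'$ remains.
Membership in NP and \#P is clear.
\end{proof}

With just two blocks, Lemma~\ref{lem:face} shows that Thrall's problem
contains a whole family of other plethysms.

\begin{corollary}\label{cor:kron}
Let $\theta\vdash s$ and $\nu\vdash(m-1)s$. Choose $a\geq\ell(\nu)$ so
large that $c=mL_m(1^a)/a$ is at least $s$. Put $r=L_m(1^a)+s$ and
$$ \gamma=(c+\nu_1,\dots,c+\nu_a,\theta'_1,\theta'_2,\dots). $$
Then $\langle L_{\mr},s_{\gamma'}\rangle=
\langle s_\theta[p_1^{m-1}],s_\nu\rangle$. In particular, for $m=3$,
$$ \langle L_{\langle 3^r\rangle},s_{\gamma'}\rangle=
   \sum_{\alpha,\beta\vdash s}g_{\alpha\beta\theta}\,
   c^\nu_{\alpha\beta}, $$
where $g_{\alpha\beta\theta}$ is a Kronecker coefficient and
$c^\nu_{\alpha\beta}$ a Littlewood-Richardson coefficient.
\end{corollary}

\begin{proof}
Take a block $X$ of $a$ letters of weight 1 and a block $Y$ of $s$
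letters of weight $1-m$. Then $\mathcal P$ consists of all Lyndon words
of length $m$ in $X$, and $Z=p_1(X)^{m-1}p_1(Y)$. Apply
Lemma~\ref{lem:face}(b) and (\ref{eq:prod}). For $m=3$ use
$s_\theta[p_1^2]=\sum g_{\alpha\beta\theta}s_\alpha s_\beta$.
\end{proof}

\section{Distinct odd cycle lengths.}
We next show that when the cycles are long, repeated odd lengths are
the only source of difficulty. Let $\rho\vdash n$ have $\ell$ parts,
and let $\sigma_1\geq\sigma_2\geq\cdots$ be the multiplicities $r_m$
arranged in decreasing order, so $\sigma\vdash\ell$. Call
$\lambda\vdash n$ \emph{admissible} for $\rho$ if
\begin{equation}\label{eq:adm}
 \lambda_1-(\lambda_2+\cdots+\lambda_{k+1})\leq
 n-\ell-(\sigma_1+\cdots+\sigma_k)\quad\text{for all }k\geq 0.
\end{equation}

\begin{theorem}\label{thm:even}
Suppose that all parts of $\rho$ are at least $100$ and that no odd
part is repeated. Then $\langle L_\rho,s_\lambda\rangle>0$ if and only
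if both $\lambda$ and $\lambda'$ are admissible for $\rho$.
\end{theorem}

For instance, if $\rho$ has distinct parts, then the condition is
$\lambda_1,\lambda'_1\leq n-\ell$. For $\ell=1$ this is Klyachko's
criterion. If $\rho=\mr$, then the case $k=1$ of (\ref{eq:adm}) implies
the others (for $k=0$ use $\lambda_1+\lambda_2\leq n$), and we obtain
(\ref{eq:rect}).

The idea of the proof is that, by Corollary~\ref{cor:sub}, $L_m$
contains products in which most of the degree comes from a power of
$p_1$. This power contributes every possible shape. It then suffices to
find one small shape inside $\lambda$.

Call a positive function of degree $n$ \emph{full} if every partition
of $n$ occurs in it. If $\Phi$ is full, $G$ is positive and $\mu\in G$,
then every $\lambda\supseteq\mu$ of the right size occurs in $G\Phi$,
since $s_{\lambda/\mu}\neq 0$. In particular, products of full
functions are full. Let $\beta^\square$ be the shape obtained by
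replacing each square of $\beta$ with a $2\times 2$ block.

\begin{lemma}\label{lem:full}
\emph{(a)} The function $h_r[p_1^{2k}]$ is full for all $r,k\geq 0$.

\emph{(b)} If $\beta\vdash r$, then $\beta^\square\in h_r[s_{(2,2)}]$.
\end{lemma}

\begin{proof}
Let $f$ be positive, $\lambda\in h_a[f]$ and $\mu\in h_b[f]$. It is
well known that $\lambda+\mu\in h_{a+b}[f]$, because a product of
highest weight vectors in a symmetric algebra is a nonzero highest
weight vector. If $\deg f$ is even, then by (\ref{eq:omega}) the same
holds for $\lambda\cup\mu=(\lambda'+\mu')'$.

Part (b) follows, since $\beta^\square$ is the union of the partitions
$\beta_i\cdot(2,2)$. Any partition of $2r$ is a union of partitions
$(a,b)$ with $a\geq b\geq 0$ and $a-b$ even. Each of these is a sum of
copies of $(2)$ and $(1,1)$. Thus $h_r[p_1^2]$ is full. Finally
$h_r[p_1^{2k}]\geq h_r[p_1^2]^k$.
\end{proof}

\textsc{Note.} Since $h_r[p_1^2]=\sum_{\theta\vdash r}s_\theta^2$, the
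case $k=1$ of (a) is equivalent to a result of Gao, Orelowitz and Yong
\cite{g-o-y}.

\medskip
Write $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. For positive
$f\neq 0$, let $d(f)$ be the largest first part of a constituent of
$f$. With an extra variable $x_0$ we have
$s_\lambda(x_0,x)=x_0^{\lambda_1}s_{\bar\lambda}(x)+\cdots$, and hence
$$ f(x_0,x)=x_0^{d(f)}\hat f(x)+\text{lower powers of }x_0, $$
where $\kappa\in\hat f$ if and only if $(d(f),\kappa)$ is a constituent
of $f$. These leading terms are multiplicative. By (\ref{eq:sum}), the
leading term of $h_r[f]$ is $x_0^{rd(f)}h_r[\hat f]$. The same holds
for $e_r$ when $\hat f$ has positive degree. Note that $d(Q_j)=m-j$ and
$\hat Q_j=p_1^j$.

In the next two lemmas $\rho$ is \emph{any} partition with all parts at
least 100.

\begin{lemma}\label{lem:row}
Let $F=\prod_m h_{r_m}[M_m]$, where each $M_m$ is $L_m$ or
$\omega L_m$.

\emph{(a)} Every $\lambda\in F$ is admissible.

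\emph{(b)} If $\lambda$ is admissible and $\lambda_1\geq n/3$, then
$\lambda\in F$.
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{thm:kly} and Lemma~\ref{lem:mult} we have
$M_m(x_0,x)=x_0^{m-1}p_1+R_m$. Here $R_m$ is a polynomial in $x_0$ of
degree at most $m-2$, whose coefficients are positive symmetric
functions. Therefore
$$ F(x_0,x)=\prod_m\ \sum_{a_m=0}^{r_m}
   x_0^{(m-1)a_m}\,h_{a_m}\,h_{r_m-a_m}[R_m]. $$
If $\lambda\in F$, then $\bar\lambda$ occurs in the coefficient of
$x_0^{\lambda_1}$. So there are integers $a_m\leq r_m$ such that
$\lambda_1\leq n-2\ell+\sum a_m$, and such that $\bar\lambda$ contains
a constituent of $\prod h_{a_m}$. By the second property, any $k$ of
the $a_m$ sum to at most $\lambda_2+\cdots+\lambda_{k+1}$. Applying
this to the $k$ indices with largest $r_m$ gives
$$ \sum a_m\leq\lambda_2+\cdots+\lambda_{k+1}
   +\ell-(\sigma_1+\cdots+\sigma_k), $$
and (\ref{eq:adm}) follows.

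(b) Let $b=|\bar\lambda|$, and suppose first that $b\geq 2\ell$. Let
$g_m$ be $s_{(u_m,1)}^2$ if $m$ is even and $s_{(u_m,1)}^2p_1$ if $m$
is odd. Put $G=\prod h_{r_m}[g_m]$. Since $m-\deg g_m$ is even,
Corollary~\ref{cor:sub} and Lemma~\ref{lem:full}(a) give $F\geq G\Phi$
with $\Phi$ full. By (\ref{eq:ut}) we have
$d(G)\leq n/3\leq\lambda_1$. Moreover
$\hat G=\prod h_{r_m}[p_1^2]$ is full of degree $2\ell$. Choose any
$\kappa\subseteq\bar\lambda$ of size $2\ell$. Then $(d(G),\kappa)$
occurs in $G$ and is contained in $\lambda$, so $\lambda\in F$.

Now suppose that $a=2\ell-b>0$. Condition (\ref{eq:adm}) can be written
\begin{equation}\label{eq:adm2}
 a-\sum_{i>k}\sigma_i\leq\bar\lambda_1+\cdots+\bar\lambda_k,
 \qquad k\geq 0.
\end{equation}
In particular $a\leq\ell$ and $a\leq b$. Let $\alpha$ consist of the
first $a$ squares of $\sigma$, taken column by column. We claim that
for all $k$,
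\begin{equation}\label{eq:dom}
 \alpha_1+\cdots+\alpha_k\leq\bar\lambda_1+\cdots+\bar\lambda_k.
\end{equation}
Let $j$ be the last row in which $\alpha$ and $\sigma$ differ, with
$j=0$ if there is none. For $k\geq j$ the claim is (\ref{eq:adm2}).
Suppose that it first fails at some $k<j$. Then
$\alpha_k>\bar\lambda_k$. The first $j$ parts of $\alpha$ differ by at
most one, so $\alpha_i\geq\bar\lambda_i$ for $k<i\leq j$. The claim
would then fail at $j$, a contradiction.

Let $\kappa$ consist of the first $a$ squares of $\bar\lambda$, taken
row by row. By (\ref{eq:dom}), $\kappa$ dominates $\alpha$, so
$\kappa\in h_\alpha$. Since $\alpha\subseteq\sigma$, we can index the
parts of $\alpha$ as $a_m\leq r_m$. Put
$$ G=\prod_m h_{a_m}[Q_{m,1}]\,h_{r_m-a_m}[Q_{m,2}]. $$
Then $G\leq F$ by Corollary~\ref{cor:sub} and (\ref{eq:sum}), and
$d(G)=n-2\ell+a=\lambda_1$. Furthermore $\hat G$ is $h_\alpha$ times a
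full function, so $\bar\lambda\in\hat G$. Hence $\lambda\in G$.
\end{proof}

\begin{lemma}\label{lem:bulk}
Let $\lambda\vdash n$ with $\lambda_1,\lambda'_1\leq n/3$, and put
$H=\prod_{m\ \mathrm{odd}}h_{r_m}$. If $\lambda\in s_\mu H$ for some
$\mu$, then $\lambda\in L_\rho$.
\end{lemma}

\begin{proof}
Let $T=\sum r_mt_m$. Use the third function of
Corollary~\ref{cor:sub}, splitting off one factor $p_1$ when $m$ is
odd. Since $h_ah_b\geq h_{a+b}$, we obtain
$$ L_\rho\geq h_T[s_{(2,2)}]\,\Phi\,H $$
with $\Phi$ full. Put $\beta_i=\lfloor\mu_{2i}/2\rfloor$, so that
$\beta^\square\subseteq\mu$. We have
$|\mu|-2\sum\mu_{2i}\leq\mu_1$ and
$2\sum\mu_{2i}-4|\beta|\leq\mu'_1$. Since $\mu\subseteq\lambda$ and
$|\mu|\geq n-\ell$, equation (\ref{eq:ut}) gives
$$ 4|\beta|\geq|\mu|-\mu_1-\mu'_1\geq n/3-\ell\geq 4T. $$
By Lemma~\ref{lem:full}(b), $\mu$ contains a constituent of
$h_T[s_{(2,2)}]$. Thus $\mu\in h_T[s_{(2,2)}]\Phi$, so
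$\lambda\in L_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Since no odd part is repeated, (\ref{eq:omega}) gives
$\omega L_\rho=\prod h_{r_m}[\omega L_m]$. Lemma~\ref{lem:row}
therefore applies to both $L_\rho$ and $\omega L_\rho$. This proves
necessity, and it proves sufficiency when $\lambda_1$ or $\lambda'_1$
is at least $n/3$. In the remaining case Lemma~\ref{lem:bulk} applies,
because $H$ is a power of $p_1$.
\end{proof}

\textsc{Note.} We have not tried to minimize the constant 100. Some
restriction is needed, since $(2,2)\notin L_4$ and $(2,2,2)\notin L_6$.
Is (\ref{eq:rect}) necessary and sufficient for every even $m\geq 8$?

\section{Wide shapes.}
We return to $\rho=\mr$ with $m$ odd. The next result shows that the
range of $\lambda_1$ in Theorem~\ref{thm:hard}(a) cannot be moved above
$r$ when $m>100$, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:wide}
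Let $m>100$ be odd, and let $\lambda\vdash n=mr$ satisfy
$\lambda_1>r$. Then $\langle L_{\mr},s_\lambda\rangle>0$ if and only if
$\lambda_1-\lambda_2\leq n-2r$.
\end{theorem}

\begin{proof}
The inequality says that $\lambda$ is admissible. By
Lemma~\ref{lem:row} it is necessary, and it is sufficient when
$\lambda_1\geq n/3$. If $\lambda_1,\lambda'_1\leq n/3$, then
Lemma~\ref{lem:bulk} applies, since a horizontal strip of size $r$ can
be removed from $\lambda$.

It remains to show that $\nu=\lambda'$ occurs in $e_r[L_m]$ when
$\nu_1\geq n/3$. The shape $\bar\nu$ has at least $r$ rows. Let
$b=|\bar\nu|$, so $b\geq r$.

Suppose that $b\geq 3r$. By Corollary~\ref{cor:sub} and
(\ref{eq:prod}),
$$ e_r[L_m]\geq e_r\cdot h_r[s_{(u,1)}^2]\cdot h_r[p_1^{m-2u-3}], $$
and the last factor is full. Obtain $\mu$ from $\nu$ by removing one
square from each of its last $r$ rows. Then $\mu_1\geq 2ur$ and
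$|\bar\mu|\geq 2r$. The middle factor has leading term
$x_0^{2ur}h_r[p_1^2]$, so one of its constituents is contained in
$\mu$. Since $\nu\in e_rs_\mu$, we get $\nu\in e_r[L_m]$.

Suppose that $b<3r$. Write $b-r=i+2c$ with $i\in\{0,1\}$, and put
$a=r-i-c\geq 0$. By Corollary~\ref{cor:sub} and (\ref{eq:sum}),
$$ G=e_a[Q_1]\,e_i[Q_2]\,e_c[Q_3]\leq e_r[L_m]. $$
We have $d(G)=n-b=\nu_1$ and
$$ \hat G=e_a\,p_1^{2i}\,e_c[p_1^3]\geq
   (e_a\,p_1^i\,e_c)\cdot p_1^i\,h_c[p_1^2]\geq e_r\Phi $$
with $\Phi$ full. Since $\bar\nu$ contains a column of length $r$, it
occurs in $\hat G$. Hence $\nu\in G$.
\end{proof}

\section{Descent sets.}
Finally we give the counterpart of Theorem~\ref{thm:hard}(b) for even
$m\geq 100$. Put $n=mr$. Condition (\ref{eq:rect}) is invariant under
conjugation. So by Theorems~\ref{thm:gr} and \ref{thm:even}, a set is
the descent set of a permutation of cycle type $\mr$ if and only if its
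complement is. It therefore suffices to consider compositions $\alpha$
with at most $n/2$ parts.

Write $\alpha$ as a concatenation $(\beta,A,\gamma)$, where $A$ is a
largest part and $\beta,\gamma$ may be empty. Let $c$ be the number of
columns of $B_\beta$ plus the number of columns of $B_\gamma$.

\begin{theorem}\label{thm:des}
Let $m\geq 100$ be even, and let $\alpha$ be a composition of $n=mr$
with at most $n/2$ parts. There is a permutation $w$ of cycle type
$\mr$ with $\co(w)=\alpha$ if and only if $A-c\leq n-2r$.
\end{theorem}

\begin{proof}
We use the standard fact that the constituents of a skew Schur function
lie, in dominance order, between the partition of its row lengths and
the conjugate of the partition of its column lengths, and that both
extremes occur. Thus every $\lambda\in s_{B_\alpha}$ has
$\lambda'_1\leq n/2\leq n-2r$. By Theorems~\ref{thm:gr} and
\ref{thm:even}, $w$ exists if and only if some
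$\lambda\in s_{B_\alpha}$ satisfies $\lambda_1-\lambda_2\leq n-2r$.

If $A<n/2$, then the decreasing rearrangement of $\alpha$ is such a
$\lambda$, and also $A-c\leq n-2r$. So assume that $A\geq n/2$. We show
that the least value of $\lambda_1-\lambda_2$ is $A-c$.

The product $s_{B_\beta}h_As_{B_\gamma}$ is the sum of $s_{B_\alpha}$
and the Schur functions of the border strips in which the part $A$ has
been merged with one or both of its neighbors. By Pieri's rule, each
constituent $\lambda$ of the product has $\lambda_1\geq A$ and
$\lambda_2\leq c$. On the other hand, choose
$\kappa\in s_{B_\beta}s_{B_\gamma}$ with $\kappa_1=c$. Since
$c\leq n-A\leq A$, the partition $(A,\kappa)$ occurs in the product. It
cannot come from a merged strip, since these have a row longer than
$A$. Hence $(A,\kappa)\in s_{B_\alpha}$.
\end{proof}

For instance, let $\alpha=(n-b,b)$ with $b\leq n/2$. Then $c=b$, so
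there is a permutation of cycle type $\mr$ whose only descent is $n-b$
exactly when $b\geq r$.

\end{document}
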